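\documentclass[11pt, oneside, reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\def\CC{\mathbb C}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\EE{\mathbb E}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cI{\mathcal I}\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cO{\mathcal O}
\def\fU{\mathfrak U}\def\fV{\mathfrak V}\def\fm{\mathfrak m}\def\fg{\mathfrak g}
\def\bu{\bullet}\def\d{{\rm d}}\def\H{{\rm H}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\sub}{\subseteq}
\newcommand{\Obs}{\mathrm{Obs}}
\newcommand{\Hol}{\mathrm{Hol}}
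\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Cech}{\check{\mathrm C}}
\newcommand{\sQ}{\mathsf Q}

\title{Local Constancy of de Rham Topological Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a factorization algebra on $\RR^N$ with a homotopically trivial action of the translations is locally constant, and therefore defines an $\EE_N$-algebra. No dilation symmetry is needed, so the rescaling hypothesis in Elliott and Safronov's treatment of topological twists is automatic. The main tool is a resolution of the \v Cech complex by configuration spaces of rigid intervals. We apply the result to the observables of perturbative field theories. These include holomorphic Poisson BF theory, which was proposed as a counterexample: its classical and quantum observables {\em do} define $\EE_N$-algebras. We also construct a gravitational theory showing that the conclusion can fail for power series observables, which satisfy descent only after completion.
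\end{abstract}

\maketitle

\section{Introduction}

This paper compares two ways of saying that a field theory on $\RR^N$ is topological. In the terminology of Elliott and Williams \cite{EW20}, a theory is \emph{de Rham topological} if the infinitesimal translations of its observables are null-homotopic. It is \emph{Betti topological} if its observables are locally constant. The first property is the one that can be checked in examples, while the second is the one that produces an $\EE_N$-algebra. The second has been regarded as strictly stronger. We will establish the following.
\begin{enumerate}
\item Every de Rham topological factorization algebra is Betti topological. It is even enough that operator products be independent of position at the level of cohomology (Section \ref{sec:constancy}).
\item In a Lagrangian theory where translations are exact, the polynomial observables are locally constant. If the homotopies fix the vacuum, as they do for a topological twist at a supersymmetric vacuum, then so are the full classical and quantum observables (Section \ref{sec:observables}).
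\item The classical and quantum observables of holomorphic Poisson BF theory on $\CC^{2n}\times\RR^m$ define $\EE_{4n+m}$-algebras in cochain complexes, contrary to what is asserted in \cite{EW20}. There is, however, a different gravitational theory whose power series observables behave in the way anticipated there (Section \ref{sec:gravity}).
\end{enumerate}

\subsection{Topological Twists}

Most topological field theories of physical interest are obtained by Witten's twisting procedure \cite{Wit88}. One chooses a square-zero supercharge $\sQ$ in a supersymmetric theory and adds it to the differential. Two conditions on such a twist are distinguished in \cite[\S 1.1]{EW20}.
\begin{itemize}
\item[T1:] The gravitational stress-energy tensor is $\sQ$-exact.
\item[T2:] Every translation has the form $[\sQ,\sQ']$ for some supercharge $\sQ'$.
\end{itemize}
Condition T2 is a matter of linear algebra in the supersymmetry algebra. Condition T1 depends on the dynamics, and it is the traditional reason to expect that the twisted theory cannot detect the size or shape of a region.

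Whether T2 alone forces local constancy was left open in the introduction of \cite{ES19}. Elliott and Williams speculate that it does, and point out that no general argument is known \cite[\S 1.3]{EW20}. Their evidence consists of superconformal theories, treated in \cite{ES19} using the dilation symmetry, and supersymmetric Yang--Mills theories, whose twists are classified in \cite{ESW22}.

\subsection{De Rham and Betti Topological Factorization Algebras}

We model observables by factorization algebras, following Costello and Gwilliam \cite{CG17, CG21}. As in \cite{CC24, KSW24}, a factorization algebra will be a prefactorization algebra which satisfies Weiss descent and takes disjoint unions to tensor products (Definition \ref{def:fact}).

\begin{definition}
A prefactorization algebra $\cF$ on $\RR^N$ is \emph{Betti topological}, or \emph{locally constant}, if $\cF(U)\to\cF(V)$ is a quasi-isomorphism whenever $U\sub V$ are open sets homeomorphic to $\RR^N$.
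\end{definition}

The importance of this condition comes from a theorem of Lurie. For the version that uses only round balls, see \cite[\S 2]{CC24}.

\begin{theorem}[{\cite[Theorem 5.4.5.9]{Lur17}}]\label{thm:lurie}
Let $\cF$ be a prefactorization algebra on $\RR^N$ that takes inclusions of open balls to quasi-isomorphisms. Then the value of $\cF$ on a ball is naturally an $\EE_N$-algebra.
\end{theorem}

For de Rham topological theories, the best general result has been the following theorem of Elliott and Safronov.

\begin{theorem}[{\cite[Theorems 2.23 and 2.29]{ES19}}]\label{thm:ES}
Let $\cF$ be a prefactorization algebra on $\RR^N$ with a de Rham action of the translation group. Suppose in addition that $\cF(B_r(0))\to\cF(B_R(0))$ is a quasi-isomorphism for all $r<R$. Then $\cF(B_1(0))$ is an $\EE_N$-algebra.
\end{theorem}

Translations never change the size of a ball, so the additional hypothesis looks indispensable. Poisson BF theory was introduced in \cite{EW20} in order to show that it is.

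\subsection{Results of this Paper}

Our main theorem says that the hypothesis follows from the axioms of a factorization algebra.

\begin{theorem}[See Theorem \ref{thm:mobile} and Corollary \ref{cor:main}]\label{thm:main}
Every de Rham topological factorization algebra on $\RR^N$ is Betti topological.
\end{theorem}

The idea is already visible on the line. Let $I\sub J$ be intervals. By descent, the observables on $J$ are assembled from observables on finite unions of intervals whose \emph{total} length is less than the length of $I$. Such a union can be slid into $I$ without rescaling any of its pieces, and the space of its possible positions in $I$ is convex. The work lies in making these choices coherently over a whole Weiss cover.

The observables of a perturbative field theory are formal power series in the fields. They satisfy descent only after the \v Cech complex has been completed, so they need a separate discussion.

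\begin{theorem}[See Theorem \ref{thm:perturbative} and Corollary \ref{cor:twist}]
Consider a translation invariant perturbative field theory in which translations are trivialized by local homotopies that fix the vacuum. Then its classical observables, and the observables of each of its quantizations, are Betti topological. This applies to every twist satisfying T2 at a supersymmetric vacuum.
\end{theorem}

Together these theorems give the implication from T2 to local constancy sought in \cite{ES19, EW20}. The argument bypasses the stress-energy tensor, and we make no claim that a given stress-energy tensor is exact.

In a gravitational theory translations are gauge transformations, and the homotopies shift the ghost field. They do not fix the vacuum, and both outcomes occur.

\begin{theorem}[See Corollary \ref{cor:poisson} and Theorem \ref{thm:example}]
The classical and quantum observables of Poisson BF theory take every inclusion of nonempty convex open sets to a quasi-isomorphism. On the other hand, in each dimension $N\ge2$ there is a classical field theory whose power series observables are de Rham topological but not Betti topological.
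\end{theorem}

\begin{remark}
The argument of \cite[\S 5.1]{EW20} shows that an inclusion of polydiscs does not give a \emph{filtered} quasi-isomorphism for the filtration by polynomial degree. We will see that it gives an isomorphism on the next page of the spectral sequence. In the filtered sense Poisson BF theory is not de Rham topological either, see Remark \ref{rem:filtered}.
\end{remark}

\begin{remark}
Several of our tools are standard. Computing a Weiss colimit by covering configuration spaces goes back to Weiss \cite{Wei99} and Lurie \cite[\S 5.5.2]{Lur17}. The passage from boxes to arbitrary discs in \S\ref{sec:discs} is a variant of known locality results for local constancy \cite{Gin13, Mat14, KSW24}. Discs of constrained size appear in the work of Calaque and Carmona \cite{CC24}, where local constancy is a hypothesis. The diagonal filtration used in Sections \ref{sec:observables} and \ref{sec:gravity} is due to Gelfand and Fuchs \cite{GF69}; see \cite{BS77, HK23} for related local-to-global arguments. The new step is Proposition \ref{prop:intervals}, which derives independence of scale from translations alone.
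\end{remark}

\section{Factorization Algebras and Piecewise Translations}

\subsection{Background on Factorization Algebras}

Our complexes are defined over $\CC$ and may be unbounded. In particular $\ZZ/2$-graded complexes are allowed, viewed as $2$-periodic ones. The word quasi-isomorphism always refers to the underlying complexes of vector spaces.

A \emph{precosheaf} is a covariant functor $\cF$ from open sets to complexes. If $\fU$ is a family of open sets, with an arbitrary total order, the \v Cech complex is the direct sum total complex
\[
\Cech(\fU;\cF)=\bigoplus_{p\ge0}\ \bigoplus_{D_0<\cdots<D_p}\cF(D_0\cap\cdots\cap D_p)[p].
\]
The version indexed by all tuples of members of $\fU$ is quasi-isomorphic to this one. A family $\fU$ of open subsets of $U$ is a \emph{Weiss cover} if each finite subset of $U$ lies in a member of $\fU$. We say that $\cF$ \emph{satisfies descent} for $\fU$ if $\Cech(\fU;\cF)\to\cF(U)$ is a quasi-isomorphism.

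\begin{definition}\label{def:fact}
A \emph{prefactorization algebra} is a precosheaf with associative, symmetric products
\[\cF(U_1)\otimes\cdots\otimes\cF(U_k)\to\cF(V),\qquad k\ge0,\]
for disjoint open subsets $U_i$ of $V$, given for $k=1$ by the precosheaf maps. It is a \emph{factorization algebra} if
\begin{enumerate}
\item it satisfies descent for all Weiss covers, and
\item it is \emph{multiplicative}: the product is a quasi-isomorphism when $V=U_1\sqcup\cdots\sqcup U_k$.
\end{enumerate}
The symbol $\otimes$ denotes the algebraic tensor product. If $\cF$ takes values in complexes of convenient vector spaces \cite{KM97}, it may instead denote the completed bornological tensor product throughout.
\end{definition}

We call $\cF$ \emph{translation equivariant} if it is equipped with isomorphisms $\cF(U)\to\cF(U+t)$, for $t\in\RR^N$, compatible with addition of vectors and with products. Translating the factors separately and then multiplying gives maps
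\[
m_t\colon\cF(U_1)\otimes\cdots\otimes\cF(U_k)\to\cF(V),\qquad t=(t_1,\dots,t_k),
\]
whenever the $U_i+t_i$ are disjoint subsets of $V$. For bounded $U_i$, let $\Lambda\sub(\RR^N)^k$ be the open set of those $t$ for which the closures of the $U_i+t_i$ are disjoint subsets of $V$.

\begin{definition}\label{def:dR}
Let $\cF$ be translation equivariant. The following conditions are imposed for all $U_1,\dots,U_k,V$.
\begin{enumerate}
\item $\cF$ is \emph{cohomologically topological} if $\H^\bu(m_t)$ is a locally constant function of $t\in\Lambda$.
\item $\cF$ is \emph{de Rham topological} if it takes values in complexes of convenient vector spaces, $m_t$ is smooth in $t\in\Lambda$, and there are bounded operators $\eta_v$ of degree $-1$ on each $\cF(U)$, for $v\in\RR^N$, with the following property. The derivative of $m_t$ with respect to $t_i$ in the direction $v$ is obtained by first applying $[\d,\eta_v]$ to the $i$th factor and then applying $m_t$.
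\end{enumerate}
\end{definition}

In \cite{ES19, EW20} the $\eta_v$ are also required to be derivations that commute with each other and with translations. We will not need this. We use convenient vector spaces only in order to integrate smooth curves in the next lemma.

\begin{lemma}\label{lem:dRcoh}
A de Rham topological prefactorization algebra is cohomologically topological.
\end{lemma}

\begin{proof}
Let $t+sv$, $0\le s\le1$, be a segment in $\Lambda$. Write $\eta^{(i)}_{v_i}$ for $\eta_{v_i}$ acting on the $i$th factor. Then
\[h=\int_0^1\sum_i m_{t+sv}\circ\eta^{(i)}_{v_i}\,\d s\]
is a bounded multilinear map, and $[\d,h]=m_{t+v}-m_t$.
\end{proof}

\subsection{Mobile Precosheaves}

We now isolate the structure that the proof uses. A \emph{box} in $\RR^N$ is a product of $N$ nonempty bounded open intervals. A \emph{multibox} is a finite, possibly empty, union of pairwise disjoint boxes. Finite intersections of multiboxes are multiboxes, and the multiboxes contained in an open set form a Weiss cover of it.

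A \emph{piecewise translation} $f\colon U\to V$ of multiboxes is an injective map whose restriction to each component of $U$ is a translation. Two such maps $f,g$ are \emph{linearly isotopic} if $(1-s)f+sg$ is a piecewise translation $U\to V$ for all $s\in[0,1]$.

\begin{definition}
A precosheaf $\cF$ is \emph{mobile} if the functor $\H^\bu\cF$ on multiboxes and inclusions extends to a functor $f\mapsto f_*$ on piecewise translations, such that $f_*=g_*$ whenever $f$ and $g$ are linearly isotopic.
\end{definition}

This is a condition on cohomology alone. No higher homotopies are specified.

\begin{lemma}\label{lem:continuity}
Let $U$ be the union of open sets $U_1\sub U_2\sub\cdots$. If $\cF$ satisfies descent for this Weiss cover, then $\H^\bu\cF(U)=\varinjlim\H^\bu\cF(U_j)$.
\end{lemma}

\begin{proof}
The \v Cech complex is the increasing union of the complexes $\Cech(\{U_1,\dots,U_j\};\cF)$. The $j$th of these maps quasi-isomorphically to $\cF(U_j)$, because adjoining the vertex $U_j$ to a simplex is a contracting homotopy for the augmented complex.
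\end{proof}

For a multibox $U$ and $j\ge2$, let $U^{(j)}$ be obtained by shrinking each component about its center by the factor $1-1/j$. These multiboxes increase to $U$.

\begin{prop}\label{prop:mobile}
A cohomologically topological factorization algebra is mobile.
\end{prop}

\begin{proof}
For a multibox $U$ with components $U_i$, let $\mu_U\colon\bigotimes_i\cF(U_i)\to\cF(U)$ be the product, which is a quasi-isomorphism. A piecewise translation $f\colon U\to V$ is given by a tuple $t$ of vectors. Write $m_f=m_t$ and set
\[f_*=\H^\bu(m_f)\circ\H^\bu(\mu_U)^{-1}.\]
For an inclusion this is the usual map. Grouping the boxes $f(U_i)$ according to the component $V_l$ of $V$ that contains them, we get a factorization $m_f=\mu_V\circ\widetilde m_f$, where $\widetilde m_f\colon\bigotimes_i\cF(U_i)\to\bigotimes_l\cF(V_l)$. For $g\colon V\to W$, associativity and equivariance give $m_g\circ\widetilde m_f=m_{gf}$. Hence $g_*f_*=(gf)_*$.

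Now let $f_s\colon U\to V$ be a linear isotopy, and let $\iota\colon U^{(j)}\to U$ be the inclusion. The images under $f_s$ of the components of $U^{(j)}$ have disjoint closures contained in $V$. Thus $f_s\iota$ is a path in the set $\Lambda$, and $f_{0*}\iota_*=f_{1*}\iota_*$. This holds for every $j$, so $f_{0*}=f_{1*}$ by Lemma \ref{lem:continuity}.
\end{proof}

\section{Local Constancy}\label{sec:constancy}

Let $\Conf_k(U)$ be the space of ordered $k$-tuples of distinct points of $U$. Call an inclusion $U\sub V$ of open sets a \emph{configuration equivalence} if $\Conf_k(U)\to\Conf_k(V)$ is a weak homotopy equivalence for every $k$. This holds if the inclusion is isotopic, through embeddings, to a homeomorphism. By Kister's theorem \cite{Kis64}, it therefore holds when $U$ and $V$ are both homeomorphic to $\RR^N$.

\begin{theorem}\label{thm:mobile}
Let $\cF$ be a mobile precosheaf, defined on a collection of open subsets of $\RR^N$ that includes all multiboxes. Suppose that $\cF$ satisfies descent for every Weiss cover by multiboxes of a set in this collection. Then $\cF(U)\to\cF(V)$ is a quasi-isomorphism for every configuration equivalence $U\sub V$ in the collection.
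\end{theorem}

The proof has three steps.
\begin{enumerate}
\item We give a criterion for two \v Cech complexes of $\cF$ to agree which involves only the cohomology of $\cF$. This is Lemma \ref{lem:comparison}.
\item We apply it to configuration spaces of rigid intervals, and find that $\cF$ does not change when a box is stretched in one direction. This is Proposition \ref{prop:intervals}.
\item We apply it again, to configuration spaces of points, in order to pass from boxes to general open sets.
\end{enumerate}

\subsection{Comparing \v Cech Complexes}

Let $\fU\sub\fV$ be families of open sets, each closed under pairwise intersection. We regard $\fV$ as a poset. For a precosheaf $K$ on $\fV$ put
\[\Cech(\fV,\fU;K)=\Cech(\fV;K)/\Cech(\fU;K).\]
If $G$ is a precosheaf of vector spaces, let $h_p(G)$ be the $p$th homology of $\Cech(\fV,\fU;G)$. It vanishes for $p<0$. A short exact sequence of precosheaves gives a long exact sequence of the groups $h_p$.

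Use homological indexing, $\H_q=\H^{-q}$. The filtration by \v Cech degree is exhaustive and bounded below. So even for unbounded $K$ there is a convergent spectral sequence \cite[Theorem 5.5.1]{Wei94}
\begin{equation}\label{eqn:ss}
E^2_{p,q}=h_p(\H_qK)\ \Longrightarrow\ \H_{p+q}\,\Cech(\fV,\fU;K).
\end{equation}

\begin{lemma}\label{lem:comparison}
Let $\cC$ be a category containing $\fV$ as a subcategory. Let $\cM$ be a class of functors from $\cC$ to vector spaces which is closed under kernels of natural transformations. Suppose that for each $G\in\cM$ there is a functor $K$ from $\cC$ to non-negatively graded chain complexes such that
\begin{itemize}
\item[(a)] $\H_qK\in\cM$ for all $q\ge0$,
\item[(b)] there is a natural surjection $\H_0K\to G$,
\item[(c)] $\Cech(\fV,\fU;K)$ is acyclic.
\end{itemize}
Let $\cF$ be a precosheaf on $\fV$ each of whose cohomology functors is the restriction of a member of $\cM$. Then $\Cech(\fU;\cF)\to\Cech(\fV;\cF)$ is a quasi-isomorphism.
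\end{lemma}

\begin{proof}
By \eqref{eqn:ss} it is enough to show that $h_p$ vanishes on $\cM$ for every $p$. Assume that this is known in degrees less than $p$. Take $G\in\cM$, and take $K$ as in the statement.

In the spectral sequence for $K$, no differential enters $E^r_{p,0}$ for $r\ge2$, since $K$ has no negative homology. The differential leaving $E^r_{p,0}$ lands in a subquotient of $h_{p-r}(\H_{r-1}K)$, which vanishes by (a) and the inductive hypothesis. Therefore $h_p(\H_0K)=E^\infty_{p,0}$, and this is zero by (c). The kernel $G'$ of the surjection (b) belongs to $\cM$. In the exact sequence
\[h_p(\H_0K)\to h_p(G)\to h_{p-1}(G')\]
both outer terms vanish, so $h_p(G)=0$.
\end{proof}

To verify (c) we will use the Mayer--Vietoris principle for singular chains, in the following form. Suppose that $D\mapsto X(D)$ assigns to each $D\in\fU$ an open subset of a fixed space, and that $X(D\cap D')=X(D)\cap X(D')$. If $L$ is a local system on this space, then the natural map
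\begin{equation}\label{eqn:MV}
\Cech\big(\fU;C_\bu(X(-);L)\big)\to C_\bu\Big(\bigcup_{D\in\fU}X(D);L\Big)
\end{equation}
is a quasi-isomorphism.

\subsection{Configurations of Rigid Intervals}

From now until the end of the proof, $\cF$ is as in Theorem \ref{thm:mobile}.

\begin{prop}\label{prop:intervals}
Let $I\sub J$ be nonempty bounded open intervals, let $B$ be a multibox in $\RR^{N-1}$, and let $W$ be a multibox in $\RR^N$ disjoint from $J\times B$. Then
\[\cF\big((I\times B)\sqcup W\big)\to\cF\big((J\times B)\sqcup W\big)\]
is a quasi-isomorphism.
\end{prop}

\begin{proof}
For a one-dimensional multibox $D\sub J$, write $\cF_1(D)=\cF((D\times B)\sqcup W)$, and let $|D|$ be the total length of $D$. Define
\[
\fV=\{\text{multiboxes }D\sub J : |D|<|I|\},\qquad \fU=\{D\in\fV : D\sub I\}.
\]
These are Weiss covers of $J$ and $I$, closed under intersection. The sets $(D\times B)\sqcup W$ form Weiss covers of $(J\times B)\sqcup W$ and $(I\times B)\sqcup W$ respectively. By descent, we must show that $\Cech(\fU;\cF_1)\to\Cech(\fV;\cF_1)$ is a quasi-isomorphism.

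Let $\cC$ be the category whose objects are the members of $\fV$ and whose morphisms are the \emph{increasing} piecewise translations. Let $\cM$ be the class of functors $G$ on $\cC$ such that
\begin{itemize}
\item[(i)] $G$ takes the same value on linearly isotopic morphisms,
\item[(ii)] the map $\varinjlim_jG(D^{(j)})\to G(D)$ is an isomorphism for every $D$.
\end{itemize}
This class is closed under kernels and direct sums. Let a morphism $f$ act on the cohomology of $\cF_1$ through the piecewise translation $(f\times\mathrm{id}_B)\sqcup\mathrm{id}_W$. By mobility and Lemma \ref{lem:continuity}, each cohomology functor of $\cF_1$ then belongs to $\cM$. It remains to check the hypotheses of Lemma \ref{lem:comparison}.

Fix $c\in\fV$, with components $(a_1,b_1),\dots,(a_k,b_k)$ listed from left to right. For a multibox $D\sub J$ put
\[
X_c(D)=\big\{t\in\RR^k : [a_i+t_i,b_i+t_i]\sub D\text{ for all }i,\quad b_i+t_i<a_{i+1}+t_{i+1}\text{ for }i<k\big\}.
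\]
We regard a point of $X_c(D)$ as an increasing piecewise translation $e\colon c\to D$. These sets have three properties.
\begin{enumerate}
\item $X_c(D)$ is open in $\RR^k$, and $X_c(D\cap D')=X_c(D)\cap X_c(D')$.
\item The components of $X_c(D)$ are convex. Indeed, once we decide which component of $D$ contains each interval, the conditions on $t$ are strict linear inequalities. In particular $X_c(I)$ and $X_c(J)$ are convex. Both are nonempty, because $|c|<|I|$.
\item $\bigcup_{D\in\fU}X_c(D)=X_c(I)$ and $\bigcup_{D\in\fV}X_c(D)=X_c(J)$. Indeed, the translated closed intervals have total length $|c|<|I|$, so a small enough thickening of them still has length less than $|I|$.
\end{enumerate}

Given $G\in\cM$, define
\[K(D)=\bigoplus_{c\in\fV}C_\bu(X_c(D))\otimes G(c).\]
This is a functor on $\cC$, since a morphism $f\colon D\to D'$ induces a continuous map $e\mapsto fe$ from $X_c(D)$ to $X_c(D')$. A linear isotopy induces a homotopy of these maps, and $X_c(D)$ is the increasing union of the open sets $X_c(D^{(j)})$. So $\H_qK\in\cM$, which is (a).

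For $e\in X_c(D)$ and $x\in G(c)$, the element $G(e)x\in G(D)$ depends only on the component of $e$, by (2) and (i). This defines a natural transformation $\H_0K\to G$. By (ii), each element of $G(D)$ comes from $G(c)$ for some $c=D^{(j)}$, and the inclusion of this $c$ into $D$ is a point of $X_c(D)$. So the transformation is surjective, which is (b).

Finally, by (1), (3) and \eqref{eqn:MV}, the map $\Cech(\fU;K)\to\Cech(\fV;K)$ is quasi-isomorphic to
\[\bigoplus_cC_\bu(X_c(I))\otimes G(c)\to\bigoplus_cC_\bu(X_c(J))\otimes G(c).\]
All the spaces here are contractible by (2). This gives (c).
\end{proof}

\begin{corollary}\label{cor:boxes}
If an inclusion $D\sub D'$ of multiboxes is bijective on components, then $\cF(D)\to\cF(D')$ is a quasi-isomorphism.
\end{corollary}

\begin{proof}
Enlarge one side of one box at a time. Each step is covered by Proposition \ref{prop:intervals}, after permuting the coordinates.
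\end{proof}

\subsection{From Boxes to Discs}\label{sec:discs}

\begin{proof}[Proof of Theorem \ref{thm:mobile}]
Now let $\fU$ and $\fV$ consist of all multiboxes in $U$ and in $V$ respectively. Take $\cC=\fV$, and let $\cM$ be the class of functors that invert the inclusions which are bijective on components. It is closed under kernels, and it contains the cohomology functors of $\cF$ by Corollary \ref{cor:boxes}. By descent, it is again enough to check the hypotheses of Lemma \ref{lem:comparison}.

Let $G\in\cM$. For $x\in\Conf_k(V)$, consider the multiboxes $B=B_1\sqcup\cdots\sqcup B_k$ in $V$ with $x_i\in B_i$. They form a downward directed set on which all the transition maps of $G$ are invertible. Let $L_{k,x}=\varprojlim_BG(B)$. The projections $L_{k,x}\to G(B)$ trivialize this family of vector spaces over $B_1\times\cdots\times B_k$. On an overlap, two such trivializations differ by the constant isomorphism
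\[G(B)\xleftarrow{\ \cong\ }G\Big(\bigsqcup_iB_i\cap B_i'\Big)\xrightarrow{\ \cong\ }G(B').\]
So $L_k$ is a local system on $\Conf_k(V)$. Define
\[K(D)=\bigoplus_{k\ge0}C_\bu(\Conf_k(D);L_k).\]

An inclusion of multiboxes which is bijective on components is isotopic to a homeomorphism, so (a) holds. For $x\in\Conf_k(D)$, choosing $B\sub D$ gives a map $L_{k,x}\to G(B)\to G(D)$. It is independent of $B$ and locally constant in $x$. We obtain a natural transformation $\H_0K\to G$. It is surjective on the summand where $k$ is the number of components of $D$, so (b) holds. By \eqref{eqn:MV}, condition (c) says that
\[C_\bu(\Conf_k(U);L_k)\to C_\bu(\Conf_k(V);L_k)\]
is a quasi-isomorphism for each $k$. This is true because $U\sub V$ is a configuration equivalence.
\end{proof}

Combining the theorem with Lemma \ref{lem:dRcoh} and Proposition \ref{prop:mobile} proves Theorem \ref{thm:main}, in the following stronger form.

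\begin{corollary}\label{cor:main}
Let $\cF$ be a cohomologically topological factorization algebra on $\RR^N$, for instance a de Rham topological one. Then $\cF$ takes every configuration equivalence to a quasi-isomorphism. In particular it is Betti topological, and the rescaling hypothesis of Theorem \ref{thm:ES} holds.
\end{corollary}

This applies to any factorization algebra obtained by a twist satisfying T2, whether or not it has a Lagrangian description. One takes $\eta_v$ to be the action of a supercharge $\sQ'$ with $[\sQ,\sQ']=v$.

\begin{remark}
In \cite{EW20} the Betti condition is phrased using all inclusions $U\sub V$ that are homotopy equivalences. For $N\ge3$ these are all configuration equivalences. Indeed, deleting a finite set $S\sub U$ does not change $\pi_0$ or $\pi_1$, so excision with local coefficients shows that $U\setminus S\to V\setminus S$ is a weak equivalence. One concludes by induction using the fibrations $\Conf_{k+1}\to\Conf_k$.
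\end{remark}

\begin{remark}
The proof of Proposition \ref{prop:intervals} only moves boxes along the first axis. Suppose that a factorization algebra satisfies Definition \ref{def:dR} for translations in this one direction. Applying descent to the multiboxes $B$ in an open set $O\sub\RR^{N-1}$, we find that $\cF(I\times O)\to\cF(J\times O)$ is a quasi-isomorphism. So a holomorphic-topological factorization algebra is locally constant along each of its topological directions.
\end{remark}

\begin{remark}
Multiplicativity cannot be dropped from Corollary \ref{cor:main}. Let $\RR^N$ act diagonally on the space $C^\infty(U\times U)'$ of compactly supported distributions, and form the square-zero extension $\CC\oplus C^\bu_{\rm Lie}(\RR^N;C^\infty(U\times U)')$. It satisfies descent by partitions of unity, and it is de Rham topological by Cartan's formula. But pushing forward along $(x,y)\mapsto x-y$ shows that its top cohomology detects the diameter of a ball. We will see in \S\ref{sec:example} what can happen without descent.
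\end{remark}

\section{Observables of Perturbative Field Theories}\label{sec:observables}

\subsection{Background on Observables}

Consider fields $\cE(U)=C^\infty(U)\otimes E$ on $\RR^N$, where $E$ is a finite-dimensional graded super vector space. The observables of polynomial degree $k$ are
\[\Obs_k(U)=\big(C^\infty(U^k)'\otimes(E^*)^{\otimes k}\big)_{S_k},\]
where the prime denotes the continuous dual.

A \emph{local vector field} is a formal sum $X=\sum_{j\ge0}X_j$, where $X_0\in\cE(\RR^N)$ and, for $j\ge1$, $X_j$ is a graded symmetric polydifferential operator $\cE^{\otimes j}\to\cE$. It acts on observables as a derivation, with $X_j$ mapping $\Obs_k$ to $\Obs_{k+j-1}$. For $j\ge1$ this map is the transpose of a sum of operations of the following kind: apply a differential operator on $U^{k+j-1}$, then restrict to a partial diagonal $U^k$.

A translation invariant classical field theory in the Batalin--Vilkovisky formalism determines a local vector field $Q$ of degree $1$ with constant coefficients, such that $Q_0=0$ and $Q^2=0$. We will use nothing else about the theory. The \emph{classical observables} and the \emph{polynomial observables} are
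\[\Obs^{\rm cl}(U)=\Big(\prod_{k\ge0}\Obs_k(U),\,Q\Big),\qquad\Obs^{\rm poly}(U)=\Big(\bigoplus_{k\ge0}\Obs_k(U),\,Q\Big),\]
the latter being defined when $Q$ has finitely many components. The classical observables are complete for the filtration $\fm^k=\prod_{j\ge k}\Obs_j$.

By a \emph{quantization} we mean a prefactorization algebra $\Obs^{\rm q}$ of $\hbar$-adically complete, $\hbar$-torsion-free complexes of $\CC[[\hbar]]$-modules, with an isomorphism $\Obs^{\rm q}/\hbar\cong\Obs^{\rm cl}$. The construction of \cite[Chapter 8]{CG21} produces one from any solution of the quantum master equation.

\begin{lemma}\label{lem:hbar}
The map $\Obs^{\rm q}(U)\to\Obs^{\rm q}(V)$ is a quasi-isomorphism if and only if $\Obs^{\rm cl}(U)\to\Obs^{\rm cl}(V)$ is.
\end{lemma}

\begin{proof}
Let $C$ be the cone of the first map, so that $C/\hbar$ is the cone of the second. If $C$ is acyclic, so is the cokernel of the injection $\hbar\colon C\to C$. Conversely, $C$ is complete for a filtration whose graded pieces are copies of $C/\hbar$.
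\end{proof}

\subsection{Polynomial Observables and Twists}

\begin{definition}
A \emph{potential} for the translations is a family of local vector fields $\eta_v$ of degree $-1$, for $v\in\RR^N$, such that $[Q,\eta_v]=\partial_v$. It \emph{fixes the vacuum} if each constant term $\eta_{v,0}$ vanishes.
\end{definition}

The $\eta_v$ are not required to be translation invariant or to commute.

\begin{theorem}\label{thm:perturbative}
Suppose that a translation invariant classical field theory admits a potential, and let $U\sub V$ be a configuration equivalence.
\begin{itemize}
\item[(a)] If $Q$ and the $\eta_v$ have finitely many components, then $\Obs^{\rm poly}(U)\to\Obs^{\rm poly}(V)$ is a quasi-isomorphism.
\item[(b)] If the potential fixes the vacuum, then $\Obs^{\rm cl}(U)\to\Obs^{\rm cl}(V)$ is a filtered quasi-isomorphism, and $\Obs^{\rm q}(U)\to\Obs^{\rm q}(V)$ is a quasi-isomorphism for every quantization.
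\end{itemize}
\end{theorem}

We will check the two hypotheses of Theorem \ref{thm:mobile} directly, so multiplicativity plays no role. A piecewise translation $f$ pulls back fields. Since $Q$ is local and has constant coefficients, the formula $(f_*a)(\phi)=a(f^*\phi)$ defines a cochain map on observables. It is functorial in $f$ and preserves polynomial degree.

\begin{lemma}\label{lem:homotopy}
Suppose that there is a potential, and let $f_0,f_1\colon U\to V$ be linearly isotopic. Then $f_{1*}-f_{0*}=[Q,h]$ on $\Obs^{\rm cl}(U)$, for an operator $h$ with $h(\fm^k)\sub\fm^{k-1}$. In case (a), $h$ preserves polynomial observables, so $\Obs^{\rm poly}$ is mobile.
\end{lemma}

\begin{proof}
Let $f_s$ be the linear isotopy. The vector field $v=f_1-f_0$ takes a constant value $v_i$ on each component $U_i$ of $U$. Let $\eta$ be the local vector field on $U$ that agrees with $\eta_{v_i}$ on $U_i$. By locality, $[Q,\eta]=\partial_v$ on $\Obs^{\rm cl}(U)$. The chain rule gives $\frac{\d}{\d s}f_s^*\phi=\partial_v(f_s^*\phi)$, and therefore
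\[\frac{\d}{\d s}f_{s*}=f_{s*}\circ[Q,\eta]=[Q,f_{s*}\circ\eta].\]
Take $h=\int_0^1f_{s*}\circ\eta\,\d s$. In each polynomial degree this integrates a smooth family of distributions supported in a fixed compact set, so it is well defined. Finally, $\eta$ lowers polynomial degree by at most one, and in case (a) it raises polynomial degree by a bounded amount.
\end{proof}

Descent requires some care, because both the \v Cech degree and the polynomial degree are unbounded. The point is that $Q$ never increases the number of \emph{distinct} points at which an observable is supported. Let $Z_{\ell,k}\sub(\RR^N)^k$ be the closed set of tuples with at most $\ell$ distinct entries.

\begin{lemma}\label{lem:polydescent}
The polynomial observables satisfy descent for every Weiss cover.
\end{lemma}

\begin{proof}
Let $\fU$ be a Weiss cover of $U$. Fix $\ell\ge1$ and a nonempty compact set $P\sub U$. For $D\sub U$ open, let $\Phi(D)\sub\Obs^{\rm poly}(D)$ consist of the observables whose $k$th component is supported in $Z_{\ell,k}\cap P^k$, for all $k$. This is a subcomplex, because a partial diagonal map does not change the set of entries of a tuple.

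The sets $D^\ell$, for $D\in\fU$, cover the compact space $P^\ell$. So for every sufficiently large finite subfamily $\fU'\sub\fU$, any $\ell$ points of $P$ lie in one member of $\fU'$. Then the sets $D^k$, for $D\in\fU'$, cover $Z_{\ell,k}\cap P^k$ for \emph{all} $k$ at once.

For each $k$, choose functions $\rho_D\in C^\infty_c(D^k)$ whose sum is $1$ near $Z_{\ell,k}\cap P^k$. Multiplying by $\rho_D$, adjoining the vertex $D$, and summing over $D$ is a contracting homotopy for the \v Cech differential. Taking $S_k$-coinvariants is exact, so the augmented double complex $\Cech(\fU';\Phi)\to\Phi(U)$ is exact in the \v Cech direction. It has finite length in that direction, so its total complex is acyclic.

Now take the filtered colimit over $\fU'$, and then over $\ell$ and $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perturbative}]
Part (a) follows from Lemmas \ref{lem:homotopy} and \ref{lem:polydescent} and Theorem \ref{thm:mobile}.

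For (b), the linear component of the equation $[Q,\eta_v]=\partial_v$ reads $[Q_1,\eta_{v,1}]=\partial_v$, since $\eta_{v,0}=0$. So (a) applies to the free theory with differential $Q_1$. It shows that $(\Obs_k(U),Q_1)\to(\Obs_k(V),Q_1)$ is a quasi-isomorphism for every $k$. These complexes are the graded pieces of the complete filtration $\fm^\bu$, which proves the classical statement. The quantum statement follows from Lemma \ref{lem:hbar}.
\end{proof}

\begin{corollary}\label{cor:twist}
Let a supertranslation algebra act on a classical field theory by local vector fields without constant term, and let $\sQ$ be a square-zero supercharge satisfying T2. Then the classical observables of the twist by $\sQ$, and all of their quantizations, are Betti topological.
\end{corollary}

\begin{proof}
The twisted differential is $Q+\sQ$. Supercharges $\eta_v$ with $[\sQ,\eta_v]=\partial_v$ commute with $Q$, so they form a potential that fixes the vacuum.
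\end{proof}

Note that the quantization is not required to preserve any of the supersymmetry.

\section{Gravitational Theories}\label{sec:gravity}

We now work on $\CC^d\times\RR^m$. Let $p$ be the projection to $\CC^d$, and let $\cA$ be the sheaf of smooth forms in the $\d\overline z_i$ and $\d t_j$, with differential $\dbar+\d_{\rm dR}$.

Our examples are described by dg Lie algebras of the form $\cA\otimes\mathfrak w$, with $\mathfrak w$ a finite-dimensional graded vector space. The bracket, and any terms of the differential beyond $\dbar+\d_{\rm dR}$, are built from the wedge product and holomorphic differential operators with constant coefficients. As in \cite[\S 5.2]{EW20}, potentials then come from two instances of Cartan's formula.
\begin{itemize}
\item For $\partial/\partial\overline z_i$ and $\partial/\partial t_j$, we use contraction of forms.
\item Suppose that $\xi$ is a closed global section of degree zero whose adjoint action is $\partial/\partial z_i$. Then, up to sign, the constant local vector field $\xi$ is a homotopy for $\partial/\partial z_i$.
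\end{itemize}
Homotopies of the second kind do not fix the vacuum, so Theorem \ref{thm:perturbative}(b) does not apply.

\subsection{Poisson BF Theory}

Call an open set $Y\sub\CC^d\times\RR^m$ \emph{tame} if $p(Y)$ is Stein and the fibers of $p|_Y$ are convex. Convex open sets are tame.

\begin{theorem}\label{thm:holomorphic}
Consider a translation invariant classical field theory with fields $\cA\otimes W$, where $W$ is finite-dimensional, and with $Q_1=\dbar+\d_{\rm dR}$. Suppose that it admits a potential. Let $Y\sub Y'$ be tame open sets such that $p(Y)\sub p(Y')$ is a configuration equivalence. Then $\Obs^{\rm cl}(Y)\to\Obs^{\rm cl}(Y')$ is a quasi-isomorphism, and so is the corresponding map for every quantization.
\end{theorem}

We will apply Theorem \ref{thm:mobile} to the first page of the spectral sequence of the filtration $\fm^\bu$. We use repeatedly that the continuous dual of an exact sequence of Fr\'echet spaces is exact, by the open mapping and Hahn--Banach theorems.

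\begin{lemma}\label{lem:E1}
For tame $Y$ with $p(Y)=U$, the first page is naturally isomorphic to
\[\Hol(U)=\bigoplus_{k\ge0}\big(\cO(U^k)'\otimes(W^*)^{\otimes k}\big)_{S_k},\]
where $\cO$ denotes holomorphic functions. Its differential is the transpose of a sum of operations of the following kind: apply a constant coefficient holomorphic differential operator on $U^{k+1}$, then restrict to a partial diagonal $U^k$.
\end{lemma}

\begin{proof}
The projection $Y^k\to U^k$ has convex fibers, so it has a smooth section and the fiberwise Poincar\'e lemma applies. Since $U^k$ is Stein, it follows that $\cO(U^k)\to\cA(Y^k)$ is a quasi-isomorphism of complexes of Fr\'echet spaces. Dualizing and taking coinvariants identifies the cohomology of $(\Obs_k(Y),Q_1)$.

The differential on the first page is induced by $Q_2$. Its transpose is computed by applying $Q_2$ to a holomorphic function and keeping the component of form degree zero. Only the holomorphic derivatives in $Q_2$ contribute.
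\end{proof}

Thus $\Hol$ is a precosheaf on the Stein open subsets of $\CC^d=\RR^{2d}$. These include the multiboxes.

\begin{lemma}\label{lem:holmobile}
The precosheaf $\Hol$ is mobile.
\end{lemma}

\begin{proof}
The cohomology of $\Hol(U)$ is the second page of the spectral sequence for $U\times(0,1)^m$. Piecewise translations of $U$ act on it. Write $\mathcal Z^k_r=\{a\in\fm^k:Qa\in\fm^{k+r}\}$, so that
\[E_2^k=\mathcal Z_2^k\big/\big(\mathcal Z_1^{k+1}+Q\mathcal Z_1^{k-1}\big).\]
For a linear isotopy, let $\delta=f_{1*}-f_{0*}=Qh+hQ$ as in Lemma \ref{lem:homotopy}, and take $a\in\mathcal Z_2^k$. Then $hQa\in\fm^{k+1}$ and $QhQa=\delta Qa\in\fm^{k+2}$, so $hQa\in\mathcal Z_1^{k+1}$. Also $ha\in\fm^{k-1}$ and $Qha=\delta a-hQa\in\fm^k$, so $ha\in\mathcal Z_1^{k-1}$. Hence $\delta a$ vanishes in $E_2^k$.
\end{proof}

The next lemma is the holomorphic analogue of Lemma \ref{lem:polydescent}. Cartan's Theorem B takes the place of partitions of unity.

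\begin{lemma}\label{lem:holdescent}
The precosheaf $\Hol$ satisfies descent for every Weiss cover $\fU$ of a Stein open set $U$ by multiboxes.
\end{lemma}

\begin{proof}
The set $Z_{\ell,k}\sub(\CC^d)^k$ is a finite union of complex linear subspaces. Let $\cI_{\ell,k}$ be its ideal sheaf. For Stein $D$, let $\Phi_\ell(D)\sub\Hol(D)$ be spanned by the functionals that annihilate $\cI^r_{\ell,k}(D^k)$ for some $r$. By Theorem B, the space of such functionals on $\cO(D^k)$ is
\begin{equation}\label{eqn:dual}
\varinjlim_r\big((\cO/\cI_{\ell,k}^r)(D^k)\big)'.
\end{equation}
A differential operator of order $b$ maps $\cI_{\ell,k+1}^{r+b}$ to $\cI_{\ell,k+1}^r$. Restriction to a partial diagonal maps $\cI_{\ell,k+1}^r$ to $\cI_{\ell,k}^r$. So $\Phi_\ell(D)$ is a subcomplex, by Lemma \ref{lem:E1}. These subcomplexes increase with $\ell$, and they exhaust $\Hol(D)$ because $\cI_{\ell,k}=0$ for $\ell\ge k$.

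Choose a continuous plurisubharmonic exhaustion function $\psi$ on $U$, and put $U_c=\{\psi<c\}$. This is a relatively compact Stein open subset of $U$. Fix $\ell$ and $c$. As before, for every sufficiently large finite subfamily $\fU'\sub\fU$, the Stein open sets $(D\cap U_c)^k$, for $D\in\fU'$, cover $Z_{\ell,k}\cap U_c^k$ for all $k$ at once.

The coherent sheaf $\cO/\cI_{\ell,k}^r$ is supported on $Z_{\ell,k}$. By Theorem B and Leray's theorem, its augmented \v Cech cochain complex for this cover is an exact sequence of Fr\'echet spaces. Dualize, take the colimit \eqref{eqn:dual}, and take coinvariants. We find that the double complex
\[\Cech\big(\fU';\Phi_\ell(-\cap U_c)\big)\to\Phi_\ell(U_c)\]
is exact in the \v Cech direction. It has finite length in that direction, so its total complex is acyclic. Taking colimits over $\fU'$ and then over $\ell$ shows that
\[\Cech\big(\fU;\Hol(-\cap U_c)\big)\to\Hol(U_c)\]
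is a quasi-isomorphism.

It remains to see that $\varinjlim_c\Hol(D\cap U_c)\to\Hol(D)$ is bijective for every Stein $D\sub U$. It is surjective because, by Hahn--Banach, a continuous functional on $\cO(D^k)$ is represented by a compactly supported measure. For injectivity, note that $(D\cap U_c)^k$ is a sublevel set of the plurisubharmonic function $\max_i\psi(x_i)$ on $D^k$. So $\cO(D^k)$ has dense image in $\cO((D\cap U_c)^k)$, by Runge approximation \cite[\S 4.3]{Hor90}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holomorphic}]
By Lemmas \ref{lem:holmobile} and \ref{lem:holdescent} and Theorem \ref{thm:mobile}, the map $\Hol(p(Y))\to\Hol(p(Y'))$ is a quasi-isomorphism. By Lemma \ref{lem:E1}, this says that $\Obs^{\rm cl}(Y)\to\Obs^{\rm cl}(Y')$ is an isomorphism on the second page. A map of complete, exhaustively filtered complexes which is an isomorphism on some page is a quasi-isomorphism \cite[Theorem 5.5.11]{Wei94}. Lemma \ref{lem:hbar} gives the quantum statement.
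\end{proof}

Now take $d=2n$, with Darboux coordinates $z_i,w_i$. Let $\cL$ be the complex $\cA$, with the Lie bracket extending the holomorphic Poisson bracket. \emph{Poisson BF theory} \cite[\S 2]{EW20} is the cotangent theory of $\cL$. It is described by the dg Lie algebra $\cL\ltimes\cL^![-3]$, where $\cL^!$ is the density-valued dual.

\begin{corollary}\label{cor:poisson}
Consider Poisson BF theory on $\CC^{2n}\times\RR^m$, for any $n\ge1$ and $m\ge0$.
\begin{itemize}
\item[(a)] The polynomial observables are Betti topological.
\item[(b)] The classical observables, and those of any quantization, take inclusions of nonempty convex open sets to quasi-isomorphisms. They therefore define $\EE_{4n+m}$-algebras.
\end{itemize}
\end{corollary}

\begin{proof}
After trivializing the canonical bundle, the fields are $\cA\otimes(\CC[1]\oplus\CC[2n+m-2])$, and $Q_1=\dbar+\d_{\rm dR}$. The linear functions $z_i,w_i$ are closed elements of degree zero, and their adjoint actions span the holomorphic translations. So there is a potential with only constant and linear components. Part (a) is Theorem \ref{thm:perturbative}(a). The projection of a nonempty convex open set is homeomorphic to $\RR^{4n}$, so part (b) follows from Theorems \ref{thm:holomorphic} and \ref{thm:lurie}.
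\end{proof}

In particular (b) applies to the quantizations constructed in \cite[\S 3]{EW20}. The same proof works after coupling to twisted super Yang--Mills theory as in \cite[\S 4]{EW20}.

\begin{remark}\label{rem:filtered}
One may choose to work with filtered complexes throughout, and to regard only filtered quasi-isomorphisms as equivalences. Then Poisson BF theory is not Betti topological, since $\Hol(U)$ depends on the radius of the polydisc $U$. But it is then not de Rham topological either. Holomorphic translations act nontrivially on $\Hol(U)$, so no null-homotopy for them preserves the filtration. Thus this theory does not separate the two notions in either setting.
\end{remark}

\subsection{A Theory Whose Observables Detect Scale}\label{sec:example}

We finish by showing that the hypothesis on $Q_1$ in Theorem \ref{thm:holomorphic} cannot be omitted. On $\CC\times\RR^m$, define
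\[
\cL=\cA\,\partial_z\ltimes\big(\cA\,\d z\oplus\cA\big)[-1],\qquad\text{with differential }\dbar+\d_{\rm dR}+[\d z,-].
\]
Here the vector fields $\cA\,\partial_z$ act on the two abelian summands by the holomorphic Lie derivative. The element $\d z$ is closed, has degree one, and satisfies $[\d z,\d z]=0$, so this is a dg Lie algebra. Its symbol complex is an iterated extension of copies of that of $\cA$, so it is elliptic. For $m=0$ it describes a complex curve equipped with a holomorphic one-form near $\d z$ and a holomorphic function near $0$.

\begin{theorem}\label{thm:example}
The classical observables $\Obs^{\rm cl}$ of the cotangent theory of $\cL$ are de Rham topological, in the strict sense of \cite{ES19, EW20}. For $r<R$, the map $\Obs^{\rm cl}(B_r(0))\to\Obs^{\rm cl}(B_R(0))$ is not a quasi-isomorphism.
\end{theorem}

\begin{proof}
The vector field $\xi=\partial_z$ preserves $\d z$, so it is closed. Its adjoint action is $\partial/\partial z$. Together with the contractions it gives a potential, which acts on observables by derivations. These derivations commute with each other and with translations, because $\xi$ is a constant section of form degree zero. This proves the first claim.

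Let $Y=B_r(0)$, and let $U=p(Y)$ be the disc of radius $r$. The Lie algebra $\cL$ is a retract of $\cL\ltimes\cL^![-3]$. So the continuous Chevalley--Eilenberg complex $C^\bu_{\rm Lie}(\cL(Y))$ is a natural direct summand of $\Obs^{\rm cl}(Y)$. Consider the subalgebra
\[\fg(U)=\CC\,\partial_z\ltimes\cO(U)[-1]\sub\cL(Y),\]
which has zero differential. This inclusion is a quasi-isomorphism on each completed tensor power. Indeed, the proof of Lemma \ref{lem:E1} reduces us to holomorphic sections on the polydisc $U^k$. What remains is a sum of holomorphic de Rham complexes in some of the variables, to which the Poincar\'e lemma applies. By duality and completeness, $C^\bu_{\rm Lie}(\cL(Y))\to C^\bu_{\rm Lie}(\fg(U))$ is a quasi-isomorphism.

The cochains of $\fg(U)$ that are quadratic in $\cO(U)[-1]$ form a natural direct summand. It is the two-term complex dual to
\[T=\partial_{z_1}+\partial_{z_2}\colon\cO(U^2)^{S_2}\to\cO(U^2)^{S_2}.\]
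Put $u=(z_1+z_2)/2$ and $y=(z_1-z_2)/2$, so that $T=\partial_u$. The map $y\colon U^2\to U$ is onto, and each fiber is convex and contains $u=0$. Integrating from $u=0$ shows that $T$ is surjective. Its kernel is the space $\cO(U)^{\rm ev}$ of even holomorphic functions of $y$.

Thus $(\cO(U)^{\rm ev})'$ is a natural direct summand of $\H^1\Obs^{\rm cl}(Y)$. Every functional $\lambda$ in this space satisfies $|\lambda(y^{2j})|=O(r^{2j})$. For the ball of radius $R$, evaluation at a point $y_0$ with $r<|y_0|<R$ violates this bound, so it does not come from the smaller ball.
\end{proof}

\begin{remark}
These observables are mobile by Lemma \ref{lem:homotopy}. So Theorem \ref{thm:mobile} shows that they fail to satisfy descent as unfiltered complexes, although by Lemma \ref{lem:polydescent} each graded piece of $\fm^\bu$ satisfies it. The polynomial observables of the same theory are Betti topological, by Theorem \ref{thm:perturbative}(a). The class that detects the radius can be interpreted as a two-point function, with the separation of the points measured by integrating the dynamical one-form.
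\end{remark}

\end{document}
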